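\documentclass[english]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A real-variable proof of the density theorem \\ for the zeros of the Beurling $\zeta$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of R\'ev\'esz' Carlson type density theorem for the Beurling zeta function. Assuming only that the generalized integers satisfy $\N(x)=\kappa x+O(x^\theta)$, we obtain
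$N(\al,T)\ll T^{4(1-\al)/(1-\theta)}\log^4T$, which contains his estimate.

The proof has two steps. A function close to $e^{-\la u}$ in mean square cannot have many zeros of its Laplace transform well inside the right halfplane. M\"obius inversion provides such a function whose transform vanishes at all the (translated) zeros of $\ze$. No large sieve, mean value theorem, divisor estimate, contour integral or preliminary count of zeros is needed.
\end{abstract}

{\bf MSC 2020 Subject Classification.} Primary 11M41; Secondary 11N80, 11M26.

{\bf Keywords and phrases.} {\it Beurling zeta function, arithmetical semigroups, Axiom A, zero density estimates, Laplace transform, Nyman--Beurling approximation.}

\section{Introduction}

\subsection{Beurling's generalized integers and their zeta function.}

An \emph{arithmetical semigroup} is a commutative semigroup $\G$ with unit $e$, freely generated by countably many primes, and equipped with a multiplicative norm $|\cdot|$. One requires that $|e|=1$, that $|g|>1$ for $g\ne e$, and that
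$$
\N(x):=\#\{g\in\G~:~|g|\le x\}
$$
be finite for each $x$. The notion goes back to Beurling \cite{Beur}; our terminology is Knopfmacher's \cite{Knopf}. The M\"obius function $\mu$ equals $(-1)^k$ on products of $k$ distinct primes and $0$ elsewhere. As for the natural numbers, $\sum_{h|g}\mu(h)$ is $1$ if $g=e$ and $0$ otherwise.

\begin{definition}
The semigroup $\G$ satisfies \emph{Axiom A}, with constants $\kappa>0$ and $0<\theta<1$, if
\begin{equation}\label{axiomA}
\N(x)=\kappa x+O(x^\theta)\qquad (x\ge1).
\end{equation}
\end{definition}

Note that \eqref{axiomA} also holds, trivially, for $0<x<1$. By partial summation it gives
\begin{equation}\label{sums}
\sum_{|g|\le x}\frac1{|g|^{\theta}}\ll x^{1-\theta},\qquad
\sum_{|g|\le x}\frac1{|g|}\ll\log 2x\qquad(x\ge1).
\end{equation}
The Beurling zeta function is defined for $\Re s>1$ by
$$
\ze(s):=\sum_{g\in\G}\frac1{|g|^s}=\frac{\kappa s}{s-1}+s\int_1^\infty\frac{\N(x)-\kappa x}{x^{s+1}}\,dx,
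$$
and the last expression continues $(s-1)\ze(s)$ analytically to $\Re s>\theta$. For $\al>\theta$ we let $N(\al,T)$ be the number of zeros $\rho=\beta+i\gamma$ of $\ze$ with $\al\le\beta\le1$ and $|\gamma|\le T$, counted with multiplicity.

\subsection{Earlier density estimates and their proofs.}

The first analogue of Carlson's theorem \cite{Carlson} in this setting is due to R\'ev\'esz \cite[Theorem 1]{Rev-D}. It has two further hypotheses. \emph{Condition B} asks that all norms be natural numbers. \emph{Condition G} asks that the number $G(\nu)$ of elements of norm $\nu$ satisfy $\sum_{\nu\le x}G(\nu)^{1+p}\ll_\ve x^{1+\ve}$ for some $p>1$ and every $\ve>0$.

\begin{theoremA}[R\'ev\'esz]
Let $\G$ satisfy Axiom A and Conditions B and G, and let $\ve>0$. Then, for large $T$ and all $\al>(1+\theta)/2$,
$$
N(\al,T)\le C(\ve,\G)\,T^{\frac{6-2\theta}{1-\theta}(1-\al)+\ve}.
$$
\end{theoremA}

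The two conditions were removed independently by R\'ev\'esz \cite{Rev-C}, with $12$ in place of $6-2\theta$, and by Broucke and Debruyne \cite{BD}, with a constant at most $4+\ve$. The best exponent we know under Axiom A alone is that of Broucke \cite{Broucke}:
\begin{equation}\label{broucke}
N(\al,T)\ll T^{\frac{4(1-\al)}{3-2\al-\theta}}\log^9T .
\end{equation}
For integer norms and under the pointwise bound $G(\nu)\ll_\ve\nu^\ve$, Pintz and R\'ev\'esz \cite{PR} obtained smaller exponents near $\al=1$. See also Pintz \cite{Pintz}, where the Lindel\"of bound for the Riemann zeta function serves as an additional input.

These works share a common plan. One bounds the number of zeros in a window of height one, passes to a well-spaced set of zeros, and constructs a sum or integral which is large at each of them. It then remains to show that such large values are rare. For this, \cite{Rev-D} uses a large sieve inequality and moments of the divisor function of $\G$, while \cite{Rev-C,PR,Pintz} use Hal\'asz' method.

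The most direct route to Theorem A that we have found in the literature is the one in \cite{BD}. There the last step consists of a dyadic decomposition, a mean value theorem for generalized Dirichlet polynomials together with its discrete form (or else the Hal\'asz--Montgomery inequality), and the second moment of the divisor function. The proof of \eqref{broucke} also needs a mean square estimate for $\ze$ and $\ze'$.

\subsection{Aim, result and method of the paper.}

Our aim is to prove Theorem A without any of these steps. The argument gives the following stronger statement. Here and below, the constants implied by $\ll$ and $O$ depend only on $\G$.

\begin{theorem}\label{th:density}
Let $\G$ satisfy Axiom A. Then, uniformly for $(1+\theta)/2\le\al\le1$ and $T\ge2$,
\begin{equation}\label{density}
N(\al,T)\ll T^{\frac{4}{1-\theta}(1-\al)}\log^4T .
\end{equation}
\end{theorem}

Theorem A follows in its whole range, because $4<6-2\theta$ and $\log^4T\ll_\ve T^\ve$, and for $\al>1$ there are no zeros to count.

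We count all the zeros at once, with their multiplicities, by an inequality for Laplace transforms (Lemma \ref{l:count}). It is proved by integration by parts and the Cauchy--Schwarz inequality. We apply it to one explicit finite sum, for which the triangle inequality gives two pointwise bounds (Lemma \ref{l:V}). Complex analysis enters only through analytic continuation, and $\ze$ is never estimated in the critical strip.

Several of the underlying ideas are old. The truncated M\"obius series is Carlson's mollifier, and bounding a sum over zeros by a mean square is the classical approach through Littlewood's lemma, see \cite[Chapter IX]{Titchmarsh}. Lemma \ref{l:count} is a Jensen type inequality. Its proof is division by a Blaschke factor, carried out on the function rather than on its transform, as in Robinson's energy delay theorem in signal processing (see \cite{Claerbout}).

Approximation by dilates of a counting function comes from Nyman \cite{Nyman} and Beurling \cite{Beur55}. Closest to our use of it are the zero-free discs of Nikolski \cite{Nik} and of Delaunay, Fricain, Mosaki and Robert \cite{DFMR}, and the formulae of Balazard, Saias and Yor \cite{BSY} and Burnol \cite{Burnol} for the Blaschke product over the zeros of the Riemann zeta function. Our weight $x^{-T}$ plays the part of Gallagher's intervals of relative length $1/T$ \cite{Gallagher}. The observation that Axiom A controls such intervals well enough to replace integrality is in \cite{BD}, and our mollifier has the same length as in \cite{Broucke}. What we believe to be new is the combination of Lemmas \ref{l:count} and \ref{l:V}, which reduces the density theorem to pointwise estimates.

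The two lemmas are proved in \S\ref{sec:lemmata} and Theorem \ref{th:density} in \S\ref{sec:density}. In \S\ref{sec:remarks} we comment on the reach of the method.

\section{Lemmata on Laplace transforms and M\"obius sums}\label{sec:lemmata}

\subsection{An estimate for the zeros of a Laplace transform}

Call a measurable function $\ph:[0,\infty)\to\CC$ \emph{exponentially decaying} if $e^{\delta u}\ph(u)$ is bounded for some $\delta>0$. For such $\ph$ write
$$
\|\ph\|^2:=\int_0^\infty|\ph(u)|^2du,\qquad
\widehat\ph(z):=\int_0^\infty\ph(u)e^{-zu}du\quad(\Re z>0).
$$

\begin{lemma}\label{l:count}
Let $\ph$ be exponentially decaying and let $\la>0$. Let $z_1,\dots,z_n$ be zeros of $\widehat\ph$ in the rectangle $0<\Re z<\la$, $|\Im z|\le\la$, none of them listed more often than its multiplicity. Then
\begin{equation}\label{count}
4|\widehat\ph(\la)|^2\sum_{j=1}^n\Re z_j\le\int_0^\infty\left|\ph(u)-e^{-\la u}\right|^2du .
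\end{equation}
\end{lemma}

\begin{proof}
We first move the zero $z_1$ to $-\overline{z_1}$ without changing the norm. The function
$$
f(u):=-\int_u^\infty e^{z_1(u-v)}\ph(v)\,dv
$$
is exponentially decaying and locally absolutely continuous. It satisfies $f(0)=-\widehat\ph(z_1)=0$, and $\ph=f'-z_1f$ almost everywhere. Put $\ph_1:=\ph+2(\Re z_1)f$, which is again exponentially decaying. Almost everywhere we have $\ph_1=f'+\overline{z_1}f$, and hence
$$
|\ph_1|^2-|\ph|^2=2(\Re z_1)\left(|f|^2\right)' .
$$
As $f$ vanishes at $0$ and at $\infty$, this gives $\|\ph_1\|=\|\ph\|$. For the same reason, integration by parts gives
$$
\widehat\ph(z)=(z-z_1)\widehat f(z),\qquad
\widehat{\ph_1}(z)=(z+\overline{z_1})\widehat f(z).
$$

In particular $z_2,\dots,z_n$ are zeros of $\widehat{\ph_1}$, with at least the listed multiplicities, so the step can be repeated. After $n$ steps we have a function $\ph_n$ with $\|\ph_n\|=\|\ph\|$ and
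$\widehat{\ph_n}(\la)=\widehat\ph(\la)\prod_j(\la+\overline{z_j})/(\la-z_j)$.
The Cauchy--Schwarz inequality $2\la|\widehat{\ph_n}(\la)|^2\le\|\ph_n\|^2$ therefore reads
\begin{equation}\label{product}
2\la|\widehat\ph(\la)|^2\prod_{j=1}^n\left(1+\frac{4\la\Re z_j}{|\la-z_j|^2}\right)\le\|\ph\|^2 .
\end{equation}
Since $|\la-z_j|^2\le2\la^2$, the product is at least $1+\frac2\la\sum_j\Re z_j$. Thus
$$
4|\widehat\ph(\la)|^2\sum_{j=1}^n\Re z_j\le\|\ph\|^2-2\la|\widehat\ph(\la)|^2 .
$$
The right-hand side is the squared distance of $\ph$ from the line spanned by the unit vector $\sqrt{2\la}\,e^{-\la u}$, so it is at most $\|\ph-e^{-\la u}\|^2$.
\end{proof}

\subsection{A M\"obius sum which approximates $x^{-T}$}

For $T\ge2$ put
$$
X:=T^{\frac1{1-\theta}},\qquad
w(x):=\begin{cases}x^{-T}-\dfrac1{T+1}&\text{if }x\ge1,\\[1mm] 0&\text{if }0<x<1,\end{cases}
$$
and consider the finite sum
\begin{equation}\label{Vdef}
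V(x):=\sum_{|h|\le X}\mu(h)\sum_{g\in\G}w\left(\frac{x}{|gh|}\right).
\end{equation}
The constant $1/(T+1)$ is chosen to cancel the main term of $\N$ in the inner sum.

\begin{lemma}\label{l:V}
Under Axiom A we have, uniformly for $x\ge1$ and $T\ge2$,
\begin{equation}\label{Vlarge}
V(x)\ll Tx^\theta
\end{equation}
and
\begin{equation}\label{Vsmall}
V(x)-x^{-T}\ll\frac{x\log2x}{T}.
\end{equation}
\end{lemma}

\begin{proof}
For every $y>0$, partial summation and \eqref{axiomA} give
$$
\sum_{|g|\le y}\left(\frac{|g|}{y}\right)^T=\N(y)-\int_0^1\N(yv)\,Tv^{T-1}dv=\frac{\kappa y}{T+1}+O(y^\theta).
$$
The error is uniform in $T$ because $\int_0^1Tv^{T-1}dv=1$. The quantity $\N(y)/(T+1)$ also equals $\kappa y/(T+1)+O(y^\theta)$. Subtracting the two formulae we get
\begin{equation}\label{signed}
\sum_{g\in\G}w\left(\frac y{|g|}\right)\ll y^\theta\qquad(y>0).
\end{equation}
Adding them, and noting that $y^\theta\le y/T$ for $y\ge X$, we get
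\begin{equation}\label{absolute}
\sum_{g\in\G}\left|w\left(\frac y{|g|}\right)\right|\ll\frac yT\qquad(y\ge X).
\end{equation}

By \eqref{signed} and \eqref{sums},
$$
V(x)\ll\sum_{|h|\le X}\left(\frac{x}{|h|}\right)^\theta\ll X^{1-\theta}x^\theta=Tx^\theta,
$$
which is \eqref{Vlarge}.

Without the restriction $|h|\le X$, the sum \eqref{Vdef} would equal $w(x)$, by M\"obius inversion. Each nonzero term left out has $|h|>X$ and $|gh|\le x$, and so $|g|\le x/X$. Summing these terms over $h$ first, by \eqref{absolute} with $y=x/|g|$, we obtain
$$
|V(x)-w(x)|\le\sum_{|g|\le x/X}\ \sum_{h\in\G}\left|w\left(\frac{x}{|gh|}\right)\right|
\ll\sum_{|g|\le x/X}\frac{x}{T|g|}\ll\frac{x\log2x}{T}.
$$
As $|w(x)-x^{-T}|<1/T$, this proves \eqref{Vsmall}.
\end{proof}

\section{The density theorem for the $\ze$-zeros}\label{sec:density}

\subsection{The Mellin transform of $V$}

Write $M(s):=\sum_{|h|\le X}\mu(h)|h|^{-s}$. For $a\ge1$ and $\Re s>1$ we have
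$$
\int_1^\infty w\left(\frac xa\right)\frac{dx}{x^{s+1}}
=\frac1{a^s}\left(\frac1{s+T}-\frac1{(T+1)s}\right)
=\frac1{a^s}\cdot\frac{T(s-1)}{(T+1)s(s+T)} .
$$
Since $|w|\le1$ and the series for $\ze(s)$ converges absolutely, we may integrate \eqref{Vdef} term by term. The result is
\begin{equation}\label{mellin}
\int_1^\infty V(x)\frac{dx}{x^{s+1}}=\frac{T}{T+1}\cdot\frac{(s-1)\ze(s)M(s)}{s(s+T)} .
\end{equation}
Both sides are analytic for $\Re s>\theta$, the left one by \eqref{Vlarge}. Hence \eqref{mellin} holds in that whole halfplane.

\subsection{Proof of Theorem \ref{th:density}}

\begin{proof}
A compact rectangle contains only finitely many zeros, so we may suppose that $T$ is large in terms of $\G$. Put
$$
L:=\log T,\qquad\si:=\al-\frac1L,\qquad\la:=T+\si,\qquad\ph(u):=V(e^u)e^{-\si u}.
$$
Then $\theta+(1-\theta)/4\le\si<1$, and $\ph$ is exponentially decaying by \eqref{Vlarge}. Its transform $\widehat\ph(z)$ is the value of \eqref{mellin} at $s=\si+z$. So each zero $\rho$ counted by $N(\al,T)$ gives a zero $z=\rho-\si$ of $\widehat\ph$, of at least the same multiplicity, with
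$$
\frac1L\le\Re z<\la,\qquad|\Im z|\le\la .
$$

The point $z=\la$ corresponds to $s=T+2\si$. There
$$
|M(s)-1|\le\ze(s)-1\le\ze(T)-1,
$$
which tends to $0$ as $T\to\infty$. Hence \eqref{mellin} gives $\widehat\ph(\la)\sim1/(2T)$, uniformly in $\al$. Lemma \ref{l:count}, with the substitution $x=e^u$, now yields
$$
\frac{N(\al,T)}{L}\ll T^2\int_1^\infty\left|V(x)-x^{-T}\right|^2\frac{dx}{x^{2\si+1}} .
$$

For $x\le X^2$ we insert \eqref{Vsmall}, where $\log2x\ll L$. For $x>X^2$ we insert \eqref{Vlarge} and $x^{-T}\le1$. This gives
\begin{align*}
\frac{N(\al,T)}{L}&\ll L^2\int_1^{X^2}x^{2(1-\si)}\frac{dx}x+T^4\int_{X^2}^\infty x^{2(\theta-\si)}\frac{dx}x\\
&\ll L^3X^{4(1-\si)}+T^4X^{4(\theta-\si)}\ll L^3X^{4(1-\si)},
\end{align*}
because $T^4=X^{4(1-\theta)}$. Finally,
$X^{4(1-\si)}=e^{\frac4{1-\theta}}\,T^{\frac4{1-\theta}(1-\al)}$, and \eqref{density} follows.
\end{proof}

\section{Remarks on the reach of the method}\label{sec:remarks}

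The proof did not use the standard bound $N(\al,T)\ll_\al T\log T$ for $\al>\theta$, and in fact it recovers that bound. Take a fixed $\si\in(\theta,\al)$ in the definitions of $\ph$ and $\la$. Then $\|\ph\|\ll_\si T$ by \eqref{Vlarge}, and \eqref{product} gives
$$
\left(1+\frac{2(\al-\si)}{\la}\right)^{N(\al,T)}\ll_\si T^3
$$
for large $T$. It remains to take logarithms.

For fixed $\al<1$ the exponent in Broucke's estimate \eqref{broucke} is smaller than ours, and we do not claim a new proof of \eqref{broucke} or of the results of \cite{PR,Pintz}. When $1-\al\le1/\sqrt{\log T}$, however, the powers of $T$ in \eqref{broucke} and \eqref{density} agree up to a bounded factor. In that range Theorem \ref{th:density} is the sharper of the two by a factor $\log^5T$.

\end{document}
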